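\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\eps{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}

\begin{document}
\title[Algebraic and transcendental Schottky groups]{Algebraic and transcendental Schottky groups of coverings of the projective line in positive characteristic}
\author{Claude}
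\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the equation of a Mumford curve in characteristic $p$ with its Schottky group. For Kummer and Artin--Schreier coverings of the projective line uniformized by a free product of two finite groups, we decide when both are algebraic over $\F_p(t)$. The answer is a condition on $p$-adic digits. When it holds, we find the Schottky group in closed form, which gives explicit uniformizations of non-arithmetic curves of arbitrarily large genus. When it fails, the Schottky group is transcendental. In genus one, this transcendence is a theorem of Voloch.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a complete algebraically closed non-archimedean field of characteristic $p>0$. A Mumford curve over $K$ can be given in two ways: by an equation, or as the quotient of an open subset of $\P^1$ by a Schottky group, which is unique up to conjugation \cite{Mum}. Following work of van Steen \cite{Ste} and Bradley \cite{Bra}, Mikami \cite{Mik} proved that a curve
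\begin{equation}\label{AS}
y^p-y=\sum_{i=1}^r\frac{\lambda_i}{x-x_i}
\end{equation}
of genus $\geq2$ is a Mumford curve exactly when $|\lambda_i\lambda_j|<|x_i-x_j|^2$ for all $i\neq j$. This tells us whether a Schottky group exists. The next problem is to find it.

Already Whittaker looked for curves for which both an equation and a uniformizing group are explicit; see \cite{PT}. In general the two are related by infinite products. Cornelissen, Kato and Kontogeorgis \cite{CKK} computed such products for coverings with four branch points and for the curves $(x^q-x)(y^q-y)=c$. They asked about the nature of the resulting relation, which they did not expect to be algebraic in general. In genus one it is transcendental, by Voloch's characteristic $p$ analogue \cite{Vol}, \cite{Tha} of the Mahler--Manin conjecture \cite{BDGP}.

We answer this question for the following class of curves, which contains the curves $(x^q-x)(y^q-y)=c$ and the Kummer coverings with two pairs of branch points. A \emph{factor} $A$ is given by data of one of two kinds.
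\begin{itemize}
\item A \emph{tame factor} has order $m\geq2$ prime to $p$. We put $\eps_A=1$ and $e_A(z)=(1+z)^m-1$. Its \emph{digits} $a_j\in\{0,\dots,p-1\}$ are defined by $1/m=\sum_{j\geq0}a_jp^j$ in $\Z_p$.
\item A \emph{wild factor} has order $q>1$, a power of $p$. We put $\eps_A=0$ and $e_A(z)=z-z^q$. Its digits are $a_j=1$ if $p^j\in\{1,q,q^2,\dots\}$, and $a_j=0$ otherwise.
\end{itemize}
In both cases $A$ is the group of roots of $e_A$ under the law $z\oplus_Aw=z+w+\eps_Azw$. We put
$$S_A:=\{\,j\geq1\mid a_j(a_j+\eps_A)\not\equiv0\bmod p\,\}.$$
Let $B$ be a second factor, with digits $b_j$. For $0<|c|<1$, let $X_c$ be the smooth projective curve defined by
$$e_A(Y)\,e_B(Z)=c.$$
It is an $A\times B$-covering of $\P^1$ of genus $(|A|-1)(|B|-1)$. For $0<|u|<1$, let $N_u\subset\PGL_2(K)$ be generated by the transformations
$$z\mapsto z\oplus_A\alpha\quad(\alpha\in A),\qquad u/z\mapsto(u/z)\oplus_B\beta\quad(\beta\in B),$$
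and let $\Gamma_u$ be its commutator subgroup. There is a power series $u(c)$ over $\overline{\F}_p$ such that $\Gamma_{u(c)}$ is the Schottky group of $X_c$ (Lemma \ref{glue}). We call a subgroup of $\PGL_2(K)$ \emph{algebraic} if it is conjugate to a subgroup of $\PGL_2(\overline{\F_p(c)})$. Our result is as follows.

\begin{thm}\label{main}
Let $A$ and $B$ be factors, not both of order two, and let $0<|c|<1$. These three statements are equivalent:
\begin{itemize}
\item The Schottky group of $X_c$ is algebraic.
\item $u(c)$ is algebraic over $\F_p(c)$.
\item $S_A\cap S_B=\emptyset$.
\end{itemize}
When they hold, one of the factors, say $A$, is tame. If $B$ is also tame, then
\begin{equation}\label{tameformula}
1-u(c)=(1-c)^\kappa,\qquad\kappa:=1+\sum_{j\geq0}|a_j-b_j|\,p^j\in\mathbb{Q}\cap\Z_p,
\end{equation}
where $|a_j-b_j|$ is the usual absolute value of an integer. If $B$ is wild of order $q$, then
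\begin{equation}\label{wildformula}
u(c)=c+\sum_{i\geq1}\pm c^{q^i},
\end{equation}
where the sign for $q^i=p^j$ is $+$ if $a_j=0$, and $-$ if $a_j=p-1$.
\end{thm}

Both alternatives occur among the curves \eqref{AS}.

\begin{cor}\label{cor}
Let $0<|c|<1$.
\begin{enumerate}
\item For $q\geq3$, the Schottky group of $(x^q-x)(y^q-y)=c$ is not algebraic. For $p\geq3$, neither is that of any Mumford curve \eqref{AS} with $r=2$ and coefficients in $\overline{\F_p(c)}$.
\item The curve $y^p-y=c/(x^{p+1}-1)$, which is of the form \eqref{AS} with $r=p+1$, has Schottky group $\Gamma_u$, where $|A|=p+1$, $|B|=p$, and $u^p+u=c$, $|u|<1$.
\item Let $m\geq3$ be odd and $p=2$, or let $m=1+q+\dots+q^d$ with $d\geq1$ and $q>1$ a power of $p$. Put $\lambda=1-c$. The Schottky group of the curve
$$Y^m=\xi,\qquad Z^m=(\xi-\lambda)/(\xi-1)$$
is the commutator subgroup of the group generated by an element of order $m$ fixing $0,\infty$ and an element of order $m$ fixing $1,\lambda$.
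\end{enumerate}
\end{cor}

In (3), the fixed points of the generators are the branch points themselves. Thus the infinite product of cross-ratios in \cite{CKK} is equal to its first term. Arithmetic groups are a known source of curves whose equation and uniformization are both algebraic; see \cite[Section 6]{Pap} for an explicit case. But the groups in (3) are not even lattices unless $m-1$ is a power of $p$ (Remark \ref{thin}). In genus $\geq2$ and positive characteristic, we know of no earlier non-arithmetic example, and of no earlier proof of transcendence for a given curve. We do not settle the problem for free products of three or more factors, such as the general curve \eqref{AS} with $r\geq3$.

The proof starts from Gieseker's observation \cite{Gie} that the rank two bundle attached to a Schottky group descends under every power of Frobenius. For $X_c$ these descents have one modulus, and Frobenius pull-back acts on it by a rational function. Here we meet rational functions with prescribed ramification, as studied by Osserman \cite{Oss}. We obtain a recursion for $u(c)$ in all cases (Proposition \ref{recursion}). For $(x^q-x)(y^q-y)=c$ it says that $u(c)=\lim v_i$, where
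$$v_1=c,\qquad v_i=(v_{i+1}-c^{q^i})^2/v_{i+1},\qquad|v_{i+1}|=|c|.$$
If all steps of the recursion have degree one, we can solve it. Otherwise we use Mahler's method for implicit functional equations, in the manner of Nishioka \cite{Nis}. The degrees are too large for the usual form of that method. We compensate by a growth estimate, and by the fact that in characteristic $p$ the derivative of our Mahler function takes algebraic values together with the function.

Section \ref{basic} relates $N_u$ to $X_c$. Section \ref{facts} constructs the rational functions just mentioned. We prove the formulas in Section \ref{part1}, and the transcendence in Section \ref{part2}.

\section{Basic properties of the groups $N_u$}\label{basic}
Put $k:=\overline{\F}_p\subset K$. We drop the subscript of $\oplus$ when it is clear. For $a\in\Z_p$, let $[a](x)$ be $(1+x)^a-1$ for a tame factor and $ax$ for a wild one. The polynomial $e_A$ is an automorphism of the open unit disc under $\oplus$, with inverse
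\begin{equation}\label{log}
l_A(x)=[a_0](x)\oplus[a_1](x^p)\oplus[a_2](x^{p^2})\oplus\cdots.
\end{equation}
The digits are periodic for $j\geq1$. Indeed, for a tame factor the expansion of $1/m-1$ is purely periodic, with digits $a_0-1,a_1,a_2,\dots$. We fix a common period $\ell\geq1$ of the digits of $A$ and $B$, such that
\begin{equation}\label{period}
a_\ell=a_0-1\ \text{ if $A$ is tame},\qquad a_\ell=1\ \text{ if $A$ is wild},
\end{equation}
and likewise for $B$.

Let $0<|u|<1$, and put
$$D_A:=\{\,z\in\P^1\mid|e_A(z)|>|u|\,\},\qquad D_B:=\{\,z\in\P^1\mid|e_B(u/z)|>|u|\,\}.$$
Their intersection is the annulus $|u|<|z|<1$. Every non-trivial element of $A$ moves the disc $|z|<1$ off itself, and every non-trivial element of $B$ moves the disc $|z|>|u|$ off itself. The usual ping-pong argument (see \cite{GP}, \cite{Her}) therefore gives the following. The group $N_u$ is discontinuous and equals $A*B$. Its domain of discontinuity $\Omega$ is covered by the translates of $D_A$ and $D_B$, and the nerve of this covering is the Bass--Serre tree of $A*B$. The kernel $\Gamma_u$ of $N_u\to A\times B$ is a Schottky group. The quotient $\Omega/N_u$ is obtained by gluing the open discs $D_A/A$ and $D_B/B$ along the annulus, so it is a projective line.

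\begin{lem}\label{glue}
There are a coordinate $x$ on $\Omega/N_u$ and a uniformizer $c$ of $k((u))$ with the following properties. We have $D_A/A=\{|x|>|c|\}$ and $D_B/B=\{|x|<1\}$. There are holomorphic functions $g_A$ and $g_B$ on these discs, of absolute value $<1$, such that
\begin{equation}\label{weld}
e_A(z)=x\oplus g_A\ \text{ on }D_A,\qquad e_B(u/z)=(c/x)\oplus g_B\ \text{ on }D_B.
\end{equation}
Moreover, $\Omega/\Gamma_u\cong X_c$.
\end{lem}
\begin{proof}
Choose $x$ with its zero at the image of $z=0$ and its pole at the image of $z=\infty$. Then $x/e_A(z)$ is invertible on $D_A/A$. We scale $x$ so that this function equals $1$ at $e_A(z)=-1$ if $A$ is tame, and at $e_A(z)=\infty$ if $A$ is wild. We define $c$ by imposing the same condition on $(c/x)/e_B(u/z)$. All of this is defined over $k((u))$. An invertible function on an open disc that takes the value $1$ is everywhere at distance $<1$ from $1$. On the annulus we get $|x|=|z|$ and $|c/x|=|u/z|$. Hence $|c|=|u|$, and the two discs are as stated.

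By our normalization, $g_A:=(e_A(z)-x)/(1+\eps_Ax)$ has no pole on $D_A/A$. We have $|g_A|<1$ on the annulus, hence on the disc. The same holds for $g_B$. Define $Y$ on $D_A$ by $z=Y\oplus l_A(g_A)$. Then $e_A(Y)=x$, the function $Y$ is $A$-equivariant, and $Y=l_A(x)$ on the annulus. Since $l_A(x)$ is holomorphic on $D_B/B$, the covering given by $N_u\to A$ is $e_A(Y)=x$. In the same way, the covering given by $N_u\to B$ is $e_B(Z)=c/x$.
\end{proof}

The construction commutes with extension of the base field. So $c$ is a fixed power series in $u$, and we let $u(c)$ be its inverse. The substitution $z\mapsto u/z$ shows that $u(c)$ does not change when $A$ and $B$ are exchanged.

Put
\begin{equation}\label{pair}
J_A:=\begin{pmatrix}\eps_A&1\\0&0\end{pmatrix},\qquad J_B=J_B(y):=\begin{pmatrix}0&0\\y&\eps_B\end{pmatrix}.
\end{equation}
We have $J_A^2=\eps_AJ_A$, $J_B^2=\eps_BJ_B$, and $\tr(J_AJ_B)=y$. The matrix $1+\alpha J_A$ acts by $z\mapsto z\oplus\alpha$. For $y=1/u$, the matrix $1+\beta J_B$ acts by $u/z\mapsto(u/z)\oplus\beta$.

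\begin{lem}\label{trace}
A subgroup of finite index in $N_u$ is algebraic if and only if $u$ is algebraic over $\F_p(c)$.
\end{lem}
\begin{proof}
One direction is clear. For non-zero $\alpha\in A$ and $\beta\in B$, the matrix $(1+\alpha J_A)(1+\beta J_B)$ has determinant in $k^\times$ and trace $2+\eps_A\alpha+\eps_B\beta+\alpha\beta/u$. Some power of it lies in the subgroup. If the subgroup is algebraic, so is the ratio of the eigenvalues, and hence so is $u$.
\end{proof}

\begin{rem}\label{thin}
The convex hull of the limit set of $\Gamma_u$ is the Bass--Serre tree, whose vertices have valence $|A|$ or $|B|$. For a lattice in $\PGL_2$ of a local subfield of $K$, this hull is the Bruhat--Tits tree of that field, whose valence is one more than a power of $p$. So $\Gamma_u$ is not such a lattice if $|A|-1$ is not a power of $p$.
\end{rem}

\section{Some facts about factorizations of matrices}\label{facts}
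In this section, $\eps_A,\eps_B\in\{0,1\}$ are fixed, and $\ba=(a_j)$ and $\bb=(b_j)$ are arbitrary sequences of digits. We often use the following remark. If two matrices of rank one have traces $\eps_A$ and $\eps_B$, and their product has trace $y\notin\{0,1\}$, then the pair is conjugate to \eqref{pair}. Indeed, their images are distinct because $y\neq\eps_A\eps_B$, and suitable generators of the images form the required basis.

We call $(c,y)\in K^\times\times K$ \emph{admissible} if $|y|=|y-1|<|c|^{-1}$. This implies $|y|\geq1$ and $|c|<1$. For such a pair, put
$$\varphi(x):=\bigoplus_{j\geq0}[a_j](x^{p^j}),\qquad\psi(x):=\bigoplus_{j\geq0}[b_j](x^{p^j}),$$
$$h_A:=1+\varphi(x)J_A,\qquad h_B:=1+\psi(c/x)J_B.$$
A (Birkhoff) \emph{factorization} is a pair of invertible holomorphic matrices, $M_A$ on the disc $|x|>|cy|$ (including $\infty$) and $M_B$ on the disc $|x|<1$, such that
$$h_AM_A=h_BM_B$$
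on the intersection. Two factorizations differ on the right by a matrix holomorphic on $\P^1$, that is, by a constant.

Put $x_A:=-1$ if $\eps_A=1$, and $x_A:=\infty$ if $\eps_A=0$. Put $x_B:=-c$ if $\eps_B=1$, and $x_B:=0$ if $\eps_B=0$. We define $J_A^\sharp$ and $J_B^\sharp$ to be the matrices
\begin{equation}\label{sharp}
M_A(\infty)^{-1}J_AM_A(x_A),\qquad M_B(0)^{-1}J_BM_B(x_B),
\end{equation}
each divided by its trace if the corresponding $\eps$ is $1$. They have rank one and traces $\eps_A,\eps_B$. Finally, we put
$$f_{\ba,\bb}(c,y):=\tr(J_A^\sharp J_B^\sharp).$$
This number does not depend on the factorization, and it is unchanged if we start from a conjugate of the pair \eqref{pair}. The substitution $x\mapsto c/x$ shows that it is symmetric in $(\eps_A,\ba)$ and $(\eps_B,\bb)$. We write $V_{a,b}$ for $f_{\ba,\bb}$ when $\ba=(a,0,0,\dots)$ and $\bb=(b,0,0,\dots)$.

\begin{lem}\label{exist}
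A factorization exists, and the traces by which we divided are non-zero. The function $f_{\ba,\bb}$ is given by a series
$$y+\sum_{M\geq1}s_M(y)c^M,\qquad s_M\in\F_p[y],\quad\deg s_M\leq M+1.$$
In particular, $|f_{\ba,\bb}(c,y)-y|\leq|cy^2|<|y|$.
\end{lem}
\begin{proof}
We regard $x$, $x^*=c/x$ and $t=yx^*$ as indeterminates of weights $1,-1,-1$. Let $\mathfrak{m}$ be the maximal ideal of $\F_p[[x,x^*,t]]$. The part of weight zero is $\Lambda:=\F_p[[c,\theta]]$, where $\theta:=cy$, and the part of weight $\geq0$ is $\Lambda[[x]]$. Let $\mathrm{pr}$ be the projection onto the part of negative weight. Write $h_B^{-1}h_A=1+U$, so that $U\equiv0\bmod\mathfrak{m}$. By successive approximation, the equation $X=-\mathrm{pr}(U(1+X))$ has a unique solution. Put $M_A:=1+X$ and $M_B:=(1+U)(1+X)$. The entries of $M_B$ lie in $\Lambda[[x]]$. Both matrices are $\equiv1\bmod\mathfrak{m}$, and they converge on the required discs.

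The four values of $M_A$ and $M_B$ in \eqref{sharp} are matrices over $\Lambda$ congruent to $1$ modulo $(c,\theta)$. Moreover, $M_B(x_B)\equiv M_B(0)\bmod c\Lambda$ and $cJ_B\equiv0\bmod(c,\theta)$. So the traces in question lie in $1+(c,\theta)\Lambda$. It follows that $cf_{\ba,\bb}\in\theta+(c,\theta)^2\Lambda$, which is the assertion.
\end{proof}

We may enlarge $K$ so that it contains $\F_p(y)((c))$, with $y$ an indeterminate. Hence an identity valid for all admissible pairs is also an identity of formal series.

\begin{lem}\label{leading}
Put $a=a_0$ and $b=b_0$. In $\Lambda$ we have
$$cf_{\ba,\bb}\equiv\frac{\theta}{(1-(a+\eps_A)b\theta)(1-a(b+\eps_B)\theta)}\pmod{c}.$$
If $\eps_B=0$, then $cV_{a,b}$ is equal to the right-hand side.
\end{lem}
\begin{proof}
We compute modulo $x^*$. This is compatible with $\mathrm{pr}$, and on $\Lambda$ it is reduction modulo $c$. With $E:=\smat0010$, we have $h_B\equiv1+(b\theta/x)E$ and $cJ_B\equiv\theta E$. Put $w:=1-ab\theta$ and $\rho:=b\theta/w$. For $M_A=1+(\rho/x)E$ we find
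$$h_B^{-1}h_AM_A\equiv\begin{pmatrix}1+\eps_A\varphi+\rho\varphi/x&\varphi\\ \bigl(\rho-b\theta(1+\eps_A\varphi+\rho\varphi/x)\bigr)/x&1-b\theta\varphi/x\end{pmatrix}.$$
Since $\varphi=ax+\cdots$ and $\rho=b\theta(1+a\rho)$, this matrix has no pole at $x=0$. So these are the reductions of $M_A$ and $M_B$.

The matrix $M_B(0)$ is lower triangular with diagonal $(w^{-1},w)$, so $M_B(0)^{-1}EM_B(0)\equiv w^{-2}E$. The upper right entry of $(\partial_xM_B)(0)M_B(0)^{-1}$ is $a/w$. For $\eps_B=1$, this gives $\tr(J_BM_B(-c)M_B(0)^{-1})\equiv1-a\theta/w$. Therefore, in all cases,
$$cJ_B^\sharp\equiv\frac{\theta E}{w(w-\eps_Ba\theta)},\qquad J_A^\sharp\equiv\frac{J_A(1-\eps_A\rho E)}{1-\eps_A\rho}.$$
The trace of the product is $\theta/((w-\eps_Ab\theta)(w-\eps_Ba\theta))$. If $\eps_B=0$ and $\psi(x)=bx$, all these congruences are equalities.
\end{proof}

Let $\ba':=(a_1,a_2,\dots)$ and $\bb':=(b_1,b_2,\dots)$. The next lemma is the Frobenius descent.

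\begin{lem}\label{cocycle}
We have $f_{\ba,\bb}(c,y)=V_{a_0,b_0}\bigl(c,f_{\ba',\bb'}(c^p,y)\bigr)$.
\end{lem}
\begin{proof}
Take a factorization for $(\ba',\bb',c^p,y)$, with $\sharp$-matrices $I_A,I_B$. Substitute $x^p$ for $x$, and write the result as $\Psi'=h_A'M_A'=h_B'M_B'$. Put $a=a_0$ and $J(x):=M_A'^{-1}J_AM_A'$. Then $h_AM_A'=\Psi'\cdot(1+[a](x)J(x))$. We claim that
$$W_A:=(1+[a](x)I_A)^{-1}(1+[a](x)J(x))$$
is holomorphic on $|x|>|cy|$, and that
\begin{equation}\label{W}
W_A(\infty)I_A=I_A=I_AW_A(x_A).
\end{equation}
We have $\det W_A=1$, and only the points $x_A$ and $\infty$ need attention. At each of them $J(x)$ is constant to order $p$, being a function of $x^p$.

Let $\eps_A=1$. Put $\xi=1+x$, and choose a basis with $I_A=\smat1000$. Since $J(-1)$ is an idempotent with the same kernel as $I_A$, we have $J(x)=\smat10*0+O(\xi^p)$. Hence $W_A=\smat10*1+O(\xi^{p-a})$ near $\xi=0$, with a holomorphic lower left entry. Since $J(\infty)$ has the same image as $I_A$, we have $J(x)=\smat1*00+O(\xi^{-p})$. Hence $W_A=\smat1*01+O(\xi^{-1})$ near $\xi=\infty$. As $a<p$, the claim follows.

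Let $\eps_A=0$. Then $J(x)=I_A+O(x^{-p})$ and
$$W_A=1+ax(J(x)-I_A)-a^2x^2I_A(J(x)-I_A).$$
So $W_A$ is holomorphic, and $W_A(\infty)=1+I_AX$ for some matrix $X$. From $\det W_A=1$ we get $\tr(I_AX)=0$, hence $I_AXI_A=0$. This proves the claim again.

We define $W_B$ in the same way, with $c/x$ in place of $x$. Let $(M_A'',M_B'')$ be a factorization for $1+[a_0](x)I_A$ and $1+[b_0](c/x)I_B$. It exists because $(c,\tr(I_AI_B))$ is admissible by Lemma \ref{exist}. Then $(M_A'W_A^{-1}M_A'',\,M_B'W_B^{-1}M_B'')$ is a factorization for $h_A$ and $h_B$. By \eqref{W}, it has the same $\sharp$-matrices as $(M_A'',M_B'')$.
\end{proof}

For the remainder of this section, let $\eps_A=\eps_B=1$. We use the coordinates
$$\xi:=1+x,\qquad\lambda:=1-c,\qquad\sigma:=1-1/y.$$
To the points $\xi=0,\infty,1,\lambda$ we attach the lines
$$L_0:=\ker J_A,\quad L_\infty:=\im J_A,\quad L_1:=\im J_B,\quad L_\lambda:=\ker J_B.$$
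In the coordinate $1+z$ they are $0,\infty,1,\sigma$. The corresponding lines for the $\sharp$-matrices are $L_i^\sharp=M_i^{-1}L_i$, where $M_i$ is the value of $M_A$ or $M_B$ at $\xi=i$. So $1-1/f_{\ba,\bb}$ is the cross-ratio of the lines $L_i^\sharp$. We denote it by $s_{a,b}(\sigma)$, where now $a=\sum a_jp^j$ and $b=\sum b_jp^j$ lie in $\Z_p$.

\begin{lem}\label{hecke}
For $a,b\in\Z_p$, we have $s_{a,0}(\sigma)=\lambda^{-a}\sigma$ and $s_{a,-1-b}(\sigma)=\lambda/s_{a,b}(1/\sigma)$.
\end{lem}
\begin{proof}
For $b=0$ we can take $M_A=1$ and $M_B=h_A$. Since $h_A$ multiplies $1+z$ by $\xi^a$, the first formula follows.

Put $\zeta:=1+c/x$. For an idempotent $J$ put $h(b,J):=1-J+\zeta^bJ$. Then
$$h(-1-b,J_B)=\zeta^{-b}\,h(b,1-J_B)\,h(-1,J_B).$$
The scalar $\zeta^{-b}$ can be absorbed into $M_A$ without changing any line. The pair $(J_A,1-J_B)$ has cross-ratio $1/\sigma$. Take a factorization $(M_A',M_B')$ for $h_A$ and $h(b,1-J_B)$, and write its $\sharp$-matrices as $I_A$ and $1-I$. Put
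$$J(x):=M_B'^{-1}J_BM_B',\qquad W:=h(-1,I)^{-1}h(-1,J(x)).$$
We have $\det W=1$. In a basis with $I=\smat1000$, the first row of $W$ is that of $J(x)+\zeta(1-J(x))$, and the second row is that of $1-J(x)+\zeta^{-1}J(x)$. At $\zeta=0$ we have $\im J(x)=\im I$, so the second row of $J(x)$ vanishes. Thus $W$ is holomorphic there and maps $\ker J(x)$ to $\ker I$. At $\zeta=\infty$ we have $\ker J(x)=\ker I$, so the first row of $1-J(x)$ vanishes. Thus $W$ is holomorphic there and maps $\im J(x)$ to $\im I$.

Let $(M_A'',M_B'')$ be a factorization for $1$ and $h(-1,I)$. Then $(\zeta^{-b}M_A'M_A'',\,M_B'W^{-1}M_B'')$ is one for $h_A$ and $h(-1-b,J_B)$. Its four lines are those obtained from $(I_A,I)$ and $(M_A'',M_B'')$. Hence $s_{a,-1-b}(\sigma)=s_{0,-1}(1/s_{a,b}(1/\sigma))$, and we apply the first formula.
\end{proof}

\begin{lem}\label{tame}
Let $0\leq a,b\leq p-1$.
\begin{enumerate}
\item $V_{a,b}$ lies in $\F_p(c,y)$, and its degree in $y$ is at most $2\min(a,b,p-1-a,p-1-b)+1$.
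\item If $a$ or $b$ lies in $\{0,p-1\}$, then $s_{a,b}(\sigma)=\lambda^{-|a-b|}\sigma$. Otherwise the degree is at least $2$.
\item $V_{a,b}$ is separable and tamely ramified as a function of $y$.
\item Let $\mathcal{E}\subset\O(a+b)^2$ be the sheaf of vectors that lie in $L_i$ to order $a$ at $\xi=i\in\{0,\infty\}$, and to order $b$ at $\xi=i\in\{1,\lambda\}$. There is a non-zero polynomial $\Delta_{a,b}\in\F_p[\lambda,\sigma]$ that vanishes whenever $H^0(\mathcal{E}(-1))\neq0$, whether or not $(c,y)$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
For an admissible pair, $\mathcal{E}$ equals $x^bh_A\O^2$ on the first disc and $x^bh_B\O^2$ on the second. So the columns of $x^bh_AM_A=x^bh_BM_B$ trivialize $\mathcal{E}$, and $H^0(\mathcal{E}(-1))=0$. The latter space is defined by $2(a+b)$ linear equations in as many unknowns. Their determinant is the polynomial in (4).

In this trivialization, $L_i^\sharp\subset H^0(\mathcal{E})$ is the line of sections with one more order of contact at $\xi=i$. The space $H^0(\mathcal{E})$ is defined by $2(a+b)$ equations in $2(a+b)+2$ unknowns. Let $[i,j]$ be the determinant obtained by appending the extra conditions at $i$ and $j$. Then
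$$s_{a,b}(\sigma)=\frac{[\lambda,0]\,[1,\infty]}{[\lambda,\infty]\,[1,0]}.$$
Only the equations at $\lambda$ involve $\sigma$, and they do so linearly. Hence the degree is at most $2b+1$. Since $-1-b=(p-1-b)+p\cdot(-1)$, Lemmas \ref{cocycle} and \ref{hecke} give
\begin{equation}\label{reflect}
s_{a,p-1-b}(\lambda^p\sigma)=\lambda/s_{a,b}(1/\sigma).
\end{equation}
Together with the symmetry in $a$ and $b$, this proves (1). The first part of (2) follows from the formula for $s_{a,0}$ and from \eqref{reflect} with $b=0$. In the remaining case, the reduction in Lemma \ref{leading} has degree two, and reduction cannot raise the degree.

The function $V_{a,b}$ is separable because $V_{a,b}\equiv y\bmod c$. Suppose that it is wildly ramified at a point $P$. By (1), $p$ is odd, $a=b=(p-1)/2$, the degree is $p$, and $P$ is alone in its fibre. Such a point contributes at least $p$ to a ramification divisor of degree $2p-2$, so it is unique. By \eqref{reflect}, it satisfies $\sigma^2=\lambda^p$. In the coordinate $\theta=c/(1-\sigma)$, it therefore reduces to $0$ or $\infty$. Now the reduction of $cV_{a,b}$ is $\theta/(1+\theta/4)^2$. Each of its fibres is contained in the reduction of a corresponding fibre of $cV_{a,b}$. So the reduction of $P$ is alone in its fibre. This is false, since $0$ and $\infty$ have the same image.
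\end{proof}

\section{Proof of Theorem \ref{main} (part 1)}\label{part1}
We now derive the recursion for $u=u(c)$, and solve it when $S_A\cap S_B=\emptyset$. Let $\ba$ and $\bb$ be the digits of $A$ and $B$. If exactly one factor is wild, we take it to be $B$. Let $f_j$ be the series attached to $(a_j,a_{j+1},\dots)$ and $(b_j,b_{j+1},\dots)$. For $j\geq1$, the pair $(c^{p^j},1/u)$ is admissible, and we define $u_j\in k((c))$ by
$$1/u_j:=f_j(c^{p^j},1/u).$$

\begin{prop}\label{recursion}
We have $|u_j|=|c|$, $\lim u_j=u$, and
\begin{equation}\label{rec}
1/u_j=V_{a_j,b_j}(c^{p^j},1/u_{j+1})\qquad(j\geq1).
\end{equation}
Every $u_j$ is algebraic over $\F_p(c)$. If $B$ is wild, then $u_1=a_0c$. If both factors are tame and $b_0=1$, then $1-u_1=(1-c)^{a_0}$.
\end{prop}
\begin{proof}
The first three assertions follow from Lemmas \ref{exist} and \ref{cocycle}. Each $V_{a,b}$ is a non-constant rational function, by Lemmas \ref{leading} and \ref{tame}. So it remains to study $u_1$.

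Take a factorization for $(\ba',\bb',c^p,1/u)$, substitute $x^p$ for $x$, and write $h_A'M_A'=h_B'M_B'$. The matrix $M_A'$ is defined for $|x|^p>|c|^{p-1}$, and $M_B'$ for $|x|<1$. After multiplying by a constant matrix, we may assume that the $\sharp$-matrices are $J_A$ and $J_B(1/u_1)$. With the notation of Lemma \ref{glue}, define meromorphic functions $z_A$ on $D_A/A$ and $z_B$ on $D_B/B$ by
$$z_A:=[a_0](x)\oplus l_A(g_A),\qquad u/z_B:=[b_0](c/x)\oplus l_B(g_B).$$
By \eqref{log} and \eqref{weld}, we have $h_A'\cdot z_A=z=h_B'\cdot z_B$ on the annulus. Hence $M_A'^{-1}\cdot z_A$ and $M_B'^{-1}\cdot z_B$ glue to a meromorphic function on $\P^1$, that is, to a rational function $R(x)$.

We determine the ramification of $R$. The function $e:=x\oplus g_A$ is a coordinate on $D_A/A$, and differentiation gives
$$\frac{dz_A}{1+\eps_Az_A}=a_0\,\frac{de}{1+\eps_Ae}.$$
So $z_A$ is unramified away from $x_A$ and $\infty$. It fixes these points, with ramification index $a_0$, and $1\leq a_0<p$. If $A$ is wild, then $z_A=x+O(1)$ at $\infty$. The same statements hold for $u/z_B$ as a function of $c/x$. The matrices $M_A'$ and $M_B'$ are constant to order $p$ at every point, so they do not affect these indices. Thus $R$ has index $a_0$ at $x_A$ and $\infty$, has index $b_0$ at $x_B$ and $0$, and is unramified elsewhere. The first digit of a wild factor is $1$. So in every case the Riemann--Hurwitz formula gives $\deg R=a_0+b_0-1$.

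The values of $R$ at these points are the images and kernels of the $\sharp$-matrices. Thus $R(\infty)=\infty$ and $R(0)=0$. Also $R(-1)=-1$ if $A$ is tame, and $R(-c)=-u_1$ if $B$ is tame. If $A$ is wild, then $M_A'(\infty)$ commutes with $J_A$ and acts as a translation, so $R=x+O(1)$ at $\infty$. If $B$ is wild, then $M_B'(0)$ conjugates $J_B(1/u)$ to $J_B(1/u_1)$, so that
$$u_1/R=u/z_B+O(1)=c/x+O(1)\quad\text{at }x=0.$$

If $b_0=1$, these conditions force $R=[a_0](x)$, and the two formulas for $u_1$ follow. If both factors are tame, the numerator and denominator of $R$ form a non-zero section of the sheaf $\mathcal{E}(-1)$ of Lemma \ref{tame} (4), with $\sigma=1-u_1$. Hence $\Delta_{a_0,b_0}(1-c,1-u_1)=0$, and $u_1$ is algebraic.
\end{proof}

Assume that $S_A\cap S_B=\emptyset$. By \eqref{period}, the integer $\ell$ belongs to the set $S$ of a factor unless that factor is tame with first digit $1$. So one of the factors is of this kind.

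Suppose first that both are tame. By symmetry we may assume $b_0=1$. Then $1-u_1=\lambda^{1+|a_0-b_0|}$. By \eqref{rec} and Lemma \ref{tame} (2), we have
$$1-u_{j+1}=\lambda^{|a_j-b_j|p^j}(1-u_j)\qquad(j\geq1).$$
In the limit we obtain \eqref{tameformula}. The exponent $\kappa$ is rational because the digits are periodic. Hence $u$ is algebraic.

Suppose next that $B$ is wild. Then $A$ is tame, $a_0=1$, and $u_1=c$. By Lemma \ref{leading}, we have $u_j=u_{j+1}$ if $b_j=0$, and
$$u_j=\frac{(u_{j+1}-a_jc^{p^j})(u_{j+1}-(a_j+1)c^{p^j})}{u_{j+1}}$$
if $b_j=1$. In the latter case $a_j$ is $0$ or $p-1$, and accordingly $u_{j+1}=u_j+c^{p^j}$ or $u_{j+1}=u_j-c^{p^j}$. This proves \eqref{wildformula}. The signs are periodic, so $u^{p^\ell}-u$ is a polynomial in $c$, and $u$ is algebraic.

\section{Proof of Theorem \ref{main} (part 2)}\label{part2}
It remains to prove that $u(c)$ is transcendental when $S_A\cap S_B\neq\emptyset$. We deduce this from a statement about functional equations.

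Let $Q>1$ be a power of $p$, and let $\tau$ be the substitution $c\mapsto c^Q$, which fixes $k$ and $y$. Let $G\in k(c,y)\cap k[y][[c]]$ have degree $\delta$ in $y$, and let $F\in k[y][[c]]$. We assume that
\begin{equation}\label{mahler}
F\equiv G\equiv y\pmod c,\qquad F=G(c,\tau F),\qquad1<\delta<Q.
\end{equation}
Put $\gamma:=\log\delta/\log Q$. We write $F_y$ for $\partial F/\partial y$, and $\ord$ for the valuation of $k((c))$.

\begin{prop}\label{trans}
Assume one of the following:
\begin{enumerate}
\item[(a)] $2\gamma^2<1$.
\item[(b)] $p$ is odd, and $G$ is tamely ramified as a function of $y$.
\end{enumerate}
Let $\eta\in k((c))$ satisfy $\ord\eta=-1$. Then $F(c^Q,\eta)$ converges, and at least one of $\eta$ and $F(c^Q,\eta)$ is transcendental over $k(c)$.
\end{prop}

We need three lemmas. For $S=\sum_Ms_M(y)c^M$ and real $t>0$, put
$$g_t(S):=\sup_M\,(t\deg s_M-M).$$
Then $g_t(SS')\leq g_t(S)+g_t(S')$ and $g_t(\tau S)=Q\,g_{t/Q}(S)$.

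\begin{lem}\label{growth}
We can write $F=F_1/F_0$, where $F_0,F_1\in k[y][[c]]$ and $F_0\equiv1\bmod c$, in such a way that:
\begin{enumerate}
\item for $M\geq1$, the coefficient of $c^M$ in $F_i$ has degree at most $\delta M$;
\item there is a constant $C$ with $g_t(F_i)\leq Ct^{1+\gamma}$ for all $t\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $G=P_1/P_0$ with $P_0,P_1\in k[c,y]$ coprime. Suppose that $P_0(0,y_0)=0$ for some $y_0\in k$. Now $P_0$ divides $P_1$ in $k[[c,y-y_0]]$, hence in the local ring of $k[c,y]$ at $(0,y_0)$ by faithful flatness. This contradicts coprimality. So we may assume $P_0(0,y)=1$. Put
$$F_0:=\prod_{n\geq0}\tau^n\bigl(P_0(c,\tau F)\bigr)^{\delta^n},\qquad F_1:=FF_0.$$
Then $F_i=(\tau F_0)^\delta P_i(c,\tau F)$ is a form of degree $\delta$ in $\tau F_0,\tau F_1$ with coefficients in $k[c]$. By induction, $F_i$ has degree at most $\delta^n$ in $y$ modulo $c^{Q^n}$. Taking $Q^{n-1}\leq M<Q^n$ gives (1).

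Put $g(t):=\max_ig_t(F_i)$. By (1), $g(t)\leq t$ for $t\leq1/\delta$. The recursion gives $g(t)\leq\delta Q\,g(t/Q)$. Hence $g(t)\leq\delta^nt$ for $t\leq Q^n/\delta$, which implies (2).
\end{proof}

Put $k_1:=\overline{k(y)}$. We extend $\tau$ to a $k_1$-linear automorphism of an algebraic closure of $k_1((c))$. It raises absolute values to the power $Q$, and it preserves $\mathcal{K}:=\overline{k_1(c)}$. For an object defined over $\mathcal{K}$, a superscript $\tau$ denotes the action on coefficients.

\begin{lem}\label{function}
$F$ is transcendental over $\mathcal{K}$.
\end{lem}
\begin{proof}
Suppose that $F\in\mathcal{K}$. Consider the Weil height on $\mathcal{K}$, regarded as the algebraic closure of the rational function field in $y$ over $\overline{k(c)}$. It is preserved by $\tau$, and multiplied by $\delta$ under $G(c,\cdot)$. So $F$ has height zero and is algebraic over $k(c)$. This is impossible, since $F\equiv y\bmod c$.
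\end{proof}

\begin{lem}\label{independent}
Under assumption \textup{(b)}, $F$ and $F_y$ are algebraically independent over $\mathcal{K}$.
\end{lem}
\begin{proof}
We regard $G$ as an element $G(T)$ of $\mathcal{K}(T)$. Suppose that $F_y$ has finite degree $e$ over $\mathcal{K}(F)$, with norm $b(F)$, where $b\in\mathcal{K}(T)^\times$. Then $\tau F_y$ has degree $e$ and norm $b^\tau(\tau F)$ over $\mathcal{K}(\tau F)\supset\mathcal{K}(F)$. We have $F_y=G'(\tau F)\,\tau F_y$. So $F_y$ has the same minimal polynomial over both fields, and $b(G(T))=G'(T)^eb^\tau(T)$. In other words,
$$G^*\omega=\omega^\tau\qquad\text{for }\omega:=(dT)^e/b(T).$$

We now follow the classical treatment of parabolic orbifolds \cite{Mil}. For $P\in\P^1(\mathcal{K})$, put $\alpha(P):=1+\ord_P(\omega)/e$, and define $\alpha^\tau$ from $\omega^\tau$ in the same way. We have $\sum_P(1-\alpha(P))=2$. By tameness,
$$\alpha^\tau(P)=e_P\,\alpha(G(P)),$$
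where $e_P$ is the ramification index. Let $\Sigma$ be the finite set where $\alpha$ is not the reciprocal of a positive integer. Then $G^{-1}(\Sigma)\subset\Sigma^\tau$. By counting, $G$ is totally ramified over $\Sigma$, and multiplication by $\delta$ permutes the values of $\alpha$ on $\Sigma$. So these values are $0$.

It follows that $Z:=\{P\mid\alpha(P)\neq1\}$ has two, three or four points. If it has two, then $Z=\Sigma$. If it has four, then $\alpha=1/2$ on $Z$. In all cases $G(Z^\tau)\subset Z$, and $G$ is branched only over $Z$.

We claim that $Z=\mu(Z_0)$ for some $\mu\in\PGL_2(\mathcal{K})$ and $Z_0\subset\P^1(k_1)$. This needs proof only for four points. In that case $Z^\tau$ is the set of points over $Z$ with odd index. So $G$ lifts to a map $\mathcal{C}^\tau\to\mathcal{C}$ of degree $\delta$, where $\mathcal{C}$ is the genus one double covering branched at $Z$. Let $\hgt$ be the Weil height on $\mathcal{K}$ relative to $k_1(c)$. By the theory of the Tate curve, an isogeny of degree $\delta$ multiplies the order of each pole of the $j$-invariant by at most $\delta$. Hence
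$$Q\,\hgt(j(\mathcal{C}))=\hgt(j(\mathcal{C}^\tau))\leq\delta\,\hgt(j(\mathcal{C})).$$
As $\delta<Q$, we get $j(\mathcal{C})\in k_1$, which proves the claim.

Put $\widetilde G:=\mu^{-1}\circ G\circ\mu^\tau$. We can arrange that $\widetilde G$ has good reduction at $c=0$, as follows. If $Z_0$ has two points, we may take $\widetilde G=\beta T^{\pm\delta}$. Replacing $\mu(T)$ by $\mu(\beta_1T)$ multiplies $|\beta|$ by $|\beta_1|^{\pm\delta Q-1}$, so we can achieve $|\beta|=1$. Otherwise we use the invariance of the tame fundamental group under extension of algebraically closed fields \cite{Lan}. It gives $\widetilde G=G_1\circ\mu_1$ with $G_1\in k_1(T)$ and $\mu_1\in\PGL_2(\mathcal{K})$. Since $\mu_1(Z_0)\subset G_1^{-1}(Z_0)$ and $Z_0$ has at least three points, $\mu_1$ is defined over $k_1$. So $\widetilde G\in k_1(T)$.

Represent $\mu^{-1}$ by a matrix whose largest entry has absolute value $1$, and let $r\leq1$ be the absolute value of its determinant. Outside at most one residue class, $\mu^{-1}$ multiplies chordal distances by $r$. Likewise $(\mu^\tau)^{-1}$ multiplies them by $r^Q$. Choose $T_1\neq T_2$ in $k$ outside the exceptional classes. The points $(\mu^\tau)^{-1}(T_i)$ are at distance $r^Q$. Their images under $\widetilde G$ are the points $\mu^{-1}(G(T_i))$, which are at distance $r$ because $G(T_i)\equiv T_i$. A map with good reduction does not increase distances, so $r=1$. Then $G$ has good reduction. But its reduction is the identity, and $\delta>1$.
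\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Consider the ring of series whose coefficient of $c^M$ has degree at most $\delta M+O(1)$. By Lemma \ref{growth}, it contains $F_0^{\pm1}$, $F$ and $F_y$. Since $\delta<Q$, evaluation at $(c^{Q^n},\eta)$ is a homomorphism from this ring to $k((c))$ for every $n\geq1$. The values of $F_0$ and $F_y$ are units. Put
$$w_n:=F(c^{Q^n},\eta),\qquad w_n^*:=F_y(c^{Q^n},\eta).$$
Suppose that $\eta$ and $w_1$ are algebraic.

\emph{The values.} Since $p$ divides $Q$, we have
$$\frac{dw_1}{dc}=w_1^*\,\frac{d\eta}{dc},\qquad\frac{d\eta}{dc}\neq0.$$
The derivative of an algebraic Laurent series is algebraic. So $w_1^*$ is algebraic too. By \eqref{mahler},
$$w_n=G(c^{Q^n},w_{n+1}),\qquad w_n^*=G_y(c^{Q^n},w_{n+1})\,w_{n+1}^*.$$
Hence $K_n:=k(c,\eta,w_1^*,w_1,\dots,w_n)$ contains $w_n^*$, and $[K_n:k(c)]\ll\delta^n$. Let $\hgt$ be the absolute Weil height relative to $k(c)$. Over a function field, the height of a root is at most the height of the polynomial. Applying this to $P_1(c^{Q^n},T)-w_nP_0(c^{Q^n},T)$, we get $\hgt(w_{n+1})\leq\hgt(w_n)+O(Q^n)$. Therefore $\hgt(w_n)\ll Q^n$. The second recursion then gives $\hgt(w_n^*)\ll Q^n$.

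\emph{The auxiliary series.} Put $\nu=1$ in case (a) and $\nu=2$ in case (b). Let $L$ be a large integer. Implied constants will not depend on $L$. Consider the $L^{\nu+1}$ series
$$S_{ijl}:=c^iF^jF_y^lF_0^{3L}\qquad(0\leq i,j<L,\ \ 0\leq l<L^{\nu-1}).$$
They are linearly independent over $k[y]$, by Lemmas \ref{function} and \ref{independent}. Since $F_0^2F_y=F_0\partial_yF_1-F_1\partial_yF_0$, we have $g_t(S_{ijl})\leq3CLt^{1+\gamma}$ for $t\geq1$. For $M\geq L$, put
$$H(M):=(1+3C)\,L\,(M/L)^{\gamma/(1+\gamma)}.$$
Taking $t=(M/L)^{1/(1+\gamma)}$, we see that the coefficient of $c^m$ in $S_{ijl}$ has degree at most
$$(m+3CM)/t\leq H(M)+\max(0,m-M).$$

Put $M_0:=\lfloor L^{\nu+1}/3\rfloor$ and $D:=\lfloor H(M_0)\rfloor$. We look for $p_{ijl}\in k[y]$ of degree at most $D$ such that
$$\Phi:=\sum p_{ijl}S_{ijl}=\sum_m\phi_m(y)c^m$$
is divisible by $c^{M_0}$. This imposes at most $M_0(2D+1)$ linear conditions on $L^{\nu+1}(D+1)$ unknowns. So there is a non-trivial solution, and then $\Phi\neq0$. Let $M\geq M_0$ be the least index with $\phi_M\neq0$. For $m\geq M$ we have $\deg\phi_m\leq2H(M)+m-M$.

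\emph{The contradiction.} Let $n$ be the least integer with $Q^n>2H(M)+1$. In $\Phi(c^{Q^n},\eta)$, the term of index $M$ has order $Q^nM-\deg\phi_M$, which lies between $Q^n(M-1)$ and $Q^nM$. A term of index $m>M$ has order at least
$$Q^nM+(m-M)(Q^n-1)-2H(M)>Q^nM.$$
Dividing by the unit $F_0(c^{Q^n},\eta)^{3L}$, we find that
$$\beta:=\sum p_{ijl}(\eta)\,c^{iQ^n}w_n^j(w_n^*)^l\in K_n$$
is non-zero, and that $\ord\beta\geq Q^n(M-1)$. On the other hand, $\hgt(\beta)\ll D+LQ^n\ll LQ^n$. The product formula gives
$$\ord\beta\leq[K_n:k(c)]\,\hgt(\beta)\ll\delta^nLQ^n.$$
Since $Q^n\ll H(M)$, we obtain
$$M/L\ll\delta^n=Q^{n\gamma}\ll L^\gamma(M/L)^{\gamma^2/(1+\gamma)}.$$
Now $M/L\gg L^\nu$. Letting $L\to\infty$, we conclude that
$$\nu(1+\gamma-\gamma^2)\leq\gamma(1+\gamma).$$
For $\nu=1$ this says $2\gamma^2\geq1$. For $\nu=2$ it says $(3\gamma+2)(\gamma-1)\geq0$. Both contradict our assumptions.
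\end{proof}

We can now finish the proof of Theorem \ref{main}. Assume $S_A\cap S_B\neq\emptyset$. Put
$$Q:=p^\ell,\qquad F:=f_1(c^p,y),\qquad G:=V_{a_1,b_1}(c^p,\cdot)\circ\dots\circ V_{a_\ell,b_\ell}(c^{p^\ell},\cdot).$$
Since $f_{\ell+1}=f_1$, Lemma \ref{cocycle} gives $F=G(c,\tau F)$. By Lemmas \ref{leading} and \ref{tame}, the function $V_{a_j,b_j}$ has degree $>1$ exactly when $j\in S_A\cap S_B$. So $\delta>1$.

Suppose that some factor is wild. Let $B$ be a wild factor of largest order $q$. If $q=2$, then $p=2$ and $A$ is tame, because the factors are not both of order two. This would give $S_A=\emptyset$. Hence $q\geq3$. By Lemma \ref{leading}, every $V_{a_j,b_j}$ has degree at most two. The set $S_B$ has $\log Q/\log q$ elements between $1$ and $\ell$. So $\gamma\leq\log2/\log3<1/\sqrt2$, and (a) holds.

Suppose that both factors are tame. Then $p$ is odd, since $S_A\neq\emptyset$. By Lemma \ref{tame}, $G$ is tamely ramified and $\delta\leq Q$. Equality requires $a_j=b_j=(p-1)/2$ for all $j\geq1$. Then $1/|A|=a_0-p/2$, so $|A|=2$, and similarly $|B|=2$. This case is excluded. Hence $\delta<Q$, and (b) holds.

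In either case we apply Proposition \ref{trans} with $\eta=1/u$. The value $F(c^Q,\eta)=1/u_{\ell+1}$ is algebraic by Proposition \ref{recursion}. So $u$ is transcendental. Together with Section \ref{part1} and Lemma \ref{trace}, this proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
(1) For two wild factors we have $\ell\in S_A\cap S_B$. Consider a Mumford curve \eqref{AS} with $r=2$. Subtract from each of the two summands its value at the pole of the other. The product of the resulting functions is $c':=-\lambda_1\lambda_2/(x_1-x_2)^2$. So the curve is isomorphic to $y^p-y=x+c'/x$. By Mikami's theorem, $|c'|<1$, and in particular $\overline{\F_p(c')}=\overline{\F_p(c)}$. The curve is the quotient of $X_{c'}$, for $A=B=\F_p$, by the group $\{(\alpha,-\alpha)\}$, which acts freely. Its Schottky group therefore has finite index in $N_{u(c')}$, and Lemma \ref{trace} applies.

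(2), (3) A tame factor has $S_A=\emptyset$ when $p=2$. For $m=1+q+\dots+q^d$, we have
$$1/m=1+(q^{d+1}-q)(1+q^{d+1}+q^{2(d+1)}+\cdots).$$
So $a_j\in\{0,p-1\}$ for $j\geq1$, and again $S_A=\emptyset$. For $m=p+1$ and $B=\F_p$, formula \eqref{wildformula} reads $u=c-c^p+c^{p^2}-\cdots$. This gives (2), with $x=1+Y$ and $y=-Z$. For $A=B$, formula \eqref{tameformula} reads $u=c$. In the coordinate $1+z$, the fixed points of $A$ are then $0,\infty$, and those of $B$ are $1,\lambda$. This gives (3).
\end{proof}

\end{document}
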